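\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\PP}{{\bf P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Dolgachev surfaces]{There is no unnodal Dolgachev surface over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth proper surface over $\Z$ cannot have Kodaira dimension zero.
We study the simply connected minimal surfaces of Kodaira dimension one
over $\Z$, which are necessarily Dolgachev surfaces. We show that there
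is no such surface without $(-2)$-curves on its geometric generic fiber.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

By a surface over $\Z$ we mean a smooth proper scheme $\calX$ over $\Z$
with geometrically connected fibers of dimension two. Geometric terms
such as minimal or simply connected refer to $\calX_{\bf C}$.
Fontaine \cite{F} and Abrashkin \cite{Ab} proved that a surface over $\Z$
has $p_g=q=0$. Schr\"oer \cite{Sc} then showed that it is never an Enriques
surface. Recently Bernasconi, Martin and Patakfalvi \cite{BMP} gave a
partial classification of the projective ones, in which Kodaira dimension
zero does not occur. As far as we know, it is not known whether a surface
over $\Z$ can have positive Kodaira dimension.

The simply connected minimal surfaces of Kodaira dimension one with
$p_g=0$ are the Dolgachev surfaces \cite{D}. They form one family for each
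pair of coprime integers greater than $1$. A Dolgachev surface is called
\emph{unnodal} if it contains no $(-2)$-curve. As with Enriques surfaces,
this is the case for the general member of each family. Our problem is
the following: \emph{is there a Dolgachev surface over $\Z$?}
We settle it in the unnodal case.

\begin{theorem}\label{main}
There is no unnodal Dolgachev surface over $\Z$.
\end{theorem}

The theorem leaves part of the problem open. We do not treat Dolgachev
surfaces containing $(-2)$-curves (see Remark \ref{nodal}), nor elliptic
surfaces which are not simply connected.

As in \cite{Sc}, we begin with the fact that the Galois group acts trivially
on the Picard group. Schr\"oer derives from it a contradiction at the prime
$2$. Our contradiction is global, in the spirit of Runge's method \cite{Ru}.
The Jacobian $J$ is a rational elliptic surface all of whose sections are
defined over $\Q$. A conic bundle on $J$ has a non-zero invariant which is
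divisible by the product of the denominators of eight sections
(Proposition \ref{finite}). Since the sections are real, the same invariant
is bounded above in terms of their values on two fibers
(Proposition \ref{real}). On the fibers corresponding to the multiple
fibers, these values lie in the image of an isogeny. This makes them
too small compared with their denominators.

Section \ref{sec2} collects facts on Dolgachev surfaces, the lattice $E_8$
and binary quartics. In section \ref{sec3} we extend the elliptic fibration
over $\Z$ and find equations for the multiple fibers. In section \ref{sec4}
we prove the two propositions on conic bundles, and in section \ref{sec5}
we compare them.

\section{Preliminaries}\label{sec2}

Let $X$ be a Dolgachev surface over an algebraically closed field of
characteristic $0$. Then $\chi(\calO_X)=1$ and $\Pic(X)$ is torsion free.
There is a unique elliptic fibration $f:X\to\PP^1$. It has exactly two
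multiple fibers, of coprime multiplicities, and $K_X$ is a positive rational
multiple of the class $F$ of a fiber \cite{D}. We write $mF_m$ for the
multiple fiber of multiplicity $m$. The surface is unnodal if and only if all
fibers are irreducible, and we assume this from now on.

The Jacobian $J\to\PP^1$ is a rational elliptic surface with irreducible
fibers. Every section of $J$ is obtained by restricting a class in
$F^\perp\subset\Pic(X)$ to the generic fiber. We use the following
description of the N\'eron model, due to Raynaud \cite{R}.

\begin{prop}\label{raynaud}
The natural homomorphism from $\Pic^0_{X/\PP^1}$ to the smooth locus of
$J\to\PP^1$ is \'etale and surjective. In particular $R^1f_*\calO_X$ is the
relative Lie algebra of $J$. Over a multiple fiber $mF_m$ it is the quotient
of $\Pic^0(F_m)$ by the subgroup generated by the normal bundle
$\calO_{F_m}(F_m)$, which has order $m$.
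\end{prop}

We identify the Mordell--Weil lattice of $J$ with the positive definite
lattice $E_8$ (Shioda \cite{Sh}). A non-zero section $\alpha$ meets the zero
section $O$ in $\langle\alpha,\alpha\rangle/2-1$ points. Thus
\emph{the roots are the sections disjoint from $O$}.

\begin{lemma}\label{lattice}
Let $\Sigma$ be a set of roots of $E_8$ which are mutually orthogonal, or
which belong to one system of simple roots. Then there is a vector $\gamma$
of norm $4$ such that $\langle\gamma,\alpha\rangle$ is odd for all
$\alpha\in\Sigma$.
\end{lemma}
\begin{proof}
In the first case, extend $\Sigma$ to eight mutually orthogonal roots. The
glue code of $A_1^{\oplus8}\subset E_8$ is self-dual, so it contains the word
$(1,\dots,1)$. Hence half the sum of the eight roots lies in $E_8$, and we take
it for $\gamma$. In the second case, the Weyl vector $\rho$ has product $1$
with the simple roots and has norm $620\equiv0\pmod4$. Every non-zero class in
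$E_8/2E_8$ contains a vector of norm $2$ or $4$. Hence $\rho$ is congruent
modulo $2E_8$ to a vector of norm $4$.
\end{proof}

For vectors $z,z'$ in a plane with coordinates, let $[z,z']$ be their
determinant. Consider a curve $y^2=\phi(z)$ of genus one, where $\phi$ is a
binary quartic, with the differential $[z,dz]/y$. Write its Jacobian as
$Y^2=4\wp^3-g_2\wp-g_3$, so that the corresponding differential is $d\wp/Y$.
If $P$ lies over $z$ and $Q,Q'$ are the two points over $z'$, then the
classical addition formula (cf.\ \cite{WW}, \S20.6) gives
\begin{equation}\label{addition}
\wp(P-Q)+\wp(P-Q')=\frac{\phi(z,z,z',z')}{[z,z']^2}.
\end{equation}
Here the numerator is the symmetric multilinear form with
$\phi(z,z,z,z)=\phi(z)$. For Weierstrass equations we use the usual notation
$a_i,b_i,c_i$ of \cite{Si}. Any Weierstrass equation with the same
differential satisfies $\wp=x+b_2/12$.

\section{Multiple fibers over the integers}\label{sec3}

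In the rest of the paper we assume that $\calX$ is an unnodal Dolgachev
surface over $\Z$, and we put $X=\calX_\Q$. The fibration is canonical and the
two multiplicities $m,m'$ are different, so $F_m$ and $F_{m'}$ are defined over
$\Q$. Let $\calF_m,\calF_{m'}$ be their closures in $\calX$.

The Galois action on $\Pic(X_{\bar\Q})$ has finite image, and it is everywhere
unramified by smooth and proper base change. It is therefore trivial by
Minkowski's theorem. Consequently \emph{all sections of $J$ are defined over
$\Q$, and their values on the fiber corresponding to $F_m$ lie in the image
of $\Pic^0_{F_m}(\Q)$}.

\begin{lemma}\label{extend}
The fibration extends to a flat morphism $f:\calX\to\PP^1_\Z$ which maps
$\calF_m,\calF_{m'}$ to disjoint sections. On each geometric closed fiber $Y$
it is the genus one fibration of $Y$, and the reduction of $m\calF_m$ is a
tame fiber of multiplicity exactly $m$. The same holds for $m'$. Moreover
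$R^1f_*\calO_\calX\cong\calO(-1)$, compatibly with base change.
\end{lemma}
\begin{proof}
We have $b_1(Y)=0$ and $h^1(\calO_Y)=h^2(\calO_Y)$. Call this number $h$. We
first show $h=0$ by a flatness argument familiar for Enriques surfaces
(cf.\ \cite{EHS}). Let $W$ be the ring of Witt vectors of the ground field of
$Y$. The complete local ring of $\Pic_{\calX_W/W}$ at $\calO_Y$ is a quotient
of $W[[t_1,\dots,t_h]]$ by at most $h$ equations, and it is Artinian modulo $p$.
Hence it is finite and flat over $W$. Its generic fiber is contained in
$\Pic^\tau_X$, which is trivial. So the ring is $W$, and $h=0$. It follows that
all line bundles on $Y$ lift, and that specialization identifies
$\Pic(X_{\bar\Q})$ with $\Pic(Y)$.

Let $V$ be the group of classes proportional to the canonical class $K$. For
$D\in V$ we have $\chi(D)=1$. Hence exactly one of $D$ and $K-D$ is effective,
on $X_{\bar\Q}$ as well as on $Y$. Since effective classes specialize to
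effective classes, the effective elements of $V$ are the same on both
surfaces. In particular the class of $F_m$ is not a sum of two non-zero
effective elements of $V$ on $Y$.

The surface $Y$ has Kodaira dimension one (Katsura and Ueno \cite{KU},
Theorem 9.1), and it is minimal because $K^2=0$. Let $g:Y\to\PP^1$ be its
elliptic or quasi-elliptic fibration. By Zariski's lemma and the last
paragraph, the reduction of $\calF_m$ is a fiber of $g$ divided by its
multiplicity. The same holds for $\calF_{m'}$. These two curves have
different classes, so they are disjoint. Thus $m\calF_m$ and $m'\calF_{m'}$
span a pencil without base points, which defines $f$. On $Y$ it is the
composite of $g$ with a map $\PP^1\to\PP^1$ whose degree divides $m$ and $m'$.
Hence $f|_Y=g$.

Since $H^1(\calO_Y)=0$, the sheaf $R^1g_*\calO_Y$ has no torsion, that is, all
fibers are tame \cite{BM}. So $R^1f_*\calO_\calX$ is invertible and commutes
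with base change. Its degree is $-\chi(\calO_X)=-1$.
\end{proof}

We regard $R^1f_*\calO_\calX$ as the tautological subbundle of $\calO^{\oplus2}$.
By Proposition \ref{raynaud}, a non-zero vector $v\in\Q^2$ then determines a
fiber $J_v$ together with an invariant differential $\omega(v)$, dual to $v$.
The invariants $c_4(v),c_6(v)$ of this pair are forms of degrees $4$ and $6$.
Let $v_m,v_{m'}$ be primitive integral vectors corresponding to the multiple
fibers. They form a basis of $\Z^2$.

The group scheme $G_m=\Pic^0_{\calF_m/\Z}$ has Lie algebra
\[
H^1(\calO_{\calF_m})=H^1(\calO_{m\calF_m})=\Z v_m .
\]
By tameness, the normal bundle $\tau_m\in G_m(\Z)$ has order exactly $m$ in
every fiber \cite{BM}. This restricts the multiple fibers, as it does for
Enriques surfaces in characteristic $2$ (cf.\ \cite{KK}, Proposition 2.4).

\begin{prop}\label{types}
The multiplicities are $2$ and $3$. After a possible change of the sign of
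$v_3$, the generic fibers of $G_2$ and $G_3$, with their differentials, are the
smooth loci of
\[
\eta^2=\xi^3+\tfrac{\beta}{4}\xi^2+\varepsilon\xi
\qquad\text{and}\qquad
\eta^2+a\xi\eta+\eta=\xi^3,
\]
where $\beta,a\in\Z$, $\varepsilon=\pm1$, and $\tau_m=(0,0)$.
\end{prop}
\begin{proof}
The geometric fibers of $\calF_m$ are curves of Kodaira type. Over the strict
henselization of $\Z$ at $p$, choose a section through the smooth locus and
contract the components which do not meet it. This identifies $G_m$ with the
smooth locus of a Weierstrass cubic. We take an equation whose differential is
dual to $v_m$ and in which $\tau_m=(0,0)$.

If $m=2$, then $a_3=a_6=0$, and $a_4$ is a unit since $\tau_2$ reduces to a
smooth point. The numbers $\beta=b_2$ and $\varepsilon=a_4$ depend only on the
group, the differential and the point. So they are rational and independent of
$p$. Hence $\beta\in\Z$ and $\varepsilon=\pm1$.

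If $m\geq3$, then $a_3$ is a unit and there is a unique equation of the form
\[
\eta^2+a_1\xi\eta+a_3\eta=\xi^3+a_2\xi^2 .
\]
As before, the $a_i$ are integers and $a_3=\pm1$, and we may assume $a_3=1$.
For $m=3$ we have $a_2=0$.

It remains to exclude $m>3$. In this case $a_2=\pm1$, and
$m\leq|G_m({\bf F}_2)|\leq5$. The condition $m=4$ means $a_1a_2=1$, and $m=5$
means $a_1a_2=a_2^3+1$. The solutions are the elliptic curves 15a8, 17a4 and
11a3 of Cremona's tables \cite{Cr}, whose groups of rational points have
orders $4,4,5$. Thus $G_m(\Q)$ is generated by $\tau_m$, and every section of
$J$ meets $O$ on $J_{v_m}$. This is impossible for a root.
\end{proof}

By Proposition \ref{raynaud} and V\'elu's formulas \cite{V}, the fibers
$J_{v_2}$, $J_{v_3}$, with the differential $dx/Y$, and the isogenies onto them
are given by
\begin{align}
Y^2&=(4x+\beta)(x^2-4\varepsilon),
& x&=\xi+\varepsilon/\xi, \label{two}\\
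Y^2&=4x^3+a^2x^2-18ax-4a^3-27,
& x&=\xi+a/\xi+1/\xi^2. \label{three}
\end{align}
These formulas are also valid for nodal cubics. The equations come, without a
change of $x$, from the locally integral equations
\[
y^2+a_1xy=x^3+a_2x^2-4\varepsilon x-\beta\varepsilon,\qquad
y^2+axy+y=x^3-5ax-a^3-7.
\]
For a root $\alpha$, let $x_2(\alpha)$ and $x_3(\alpha)$ be the $x$-coordinates
of its values on \eqref{two} and \eqref{three}.

\begin{lemma}\label{weierstrass}
For each prime $p$, the surface $J$ has a Weierstrass equation with
differential $\omega(v)$ in which $a_i$ is a form of degree $i$ in $v$ over
$\Z_{(p)}$. Its reduction modulo $p$ has only rational double points.
\end{lemma}
\begin{proof}
Put $v=(1,t)$, and let $A_p$ be the local ring of $\PP^1_\Z$ at the generic point
of the fiber over $p$. Over $A_p$ the fibers of $f$ are geometrically integral.
So the compactified Jacobian gives an equation with $a_i\in A_p$. We make the
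$a_i$ polynomial by an argument like that of Kraus \cite{Kr}. For $p\geq5$ we
use the short equation given by $c_4,c_6$. For $p=3$, take $a_1=a_3=0$. As
$c_6\equiv-b_2^3\pmod 3$, a translation of $x$ makes $b_2$ a polynomial of degree
at most $2$. Then $b_4,b_6$ are polynomials because $c_4,c_6$ are. For $p=2$,
the congruence $c_4\equiv a_1^4\pmod 2$ allows us to make $a_1$ a polynomial of
degree at most $1$, and then $a_2=0$. Again $b_4,b_6$ are polynomials. Since
$b_6\equiv a_3^2\pmod2$, a translation of $y$ makes $a_3$ a polynomial of degree
at most $3$, and then so are $a_4,a_6$, of degrees at most $4,6$.

The reduction is a normal Gorenstein surface with $\chi(\calO)=1$. Its
resolution is birational to the Jacobian fibration of $Y$, which has
$\chi(\calO)=\chi(\calO_Y)=1$ (\cite{CD}, Chapter V, \S3). Hence the
singularities are rational.
\end{proof}

For a root $\alpha$, let $k_p$ be the intersection number of $\alpha$ and $O$ on
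the Weierstrass curve over $A_p$, and define the \emph{denominator}
$d(\alpha)=\prod_p p^{k_p}$. The $x$-coordinate of $\alpha$ in the equation of
Lemma \ref{weierstrass} is a quadratic form in $v$, and it becomes $p$-integral
after multiplication by $p^{2k_p}$. The $x$-coordinates of two integral
Weierstrass equations with the same differential differ by an integral
element. Evaluating at $v_2$ and $v_3$, we get
\begin{equation}\label{denominator}
d(\alpha)^2x_2(\alpha)\in\Z,\qquad d(\alpha)^2x_3(\alpha)\in\Z .
\end{equation}

\section{Conic bundles on the Jacobian}\label{sec4}

Let $\gamma\in E_8$ have norm $4$, and let $C$ be the sum of the two curves $O$
and $\gamma$. Then $|C|$ defines a conic bundle $z:J\to\PP^1$. Together with the
elliptic fibration it represents $J$ as a double cover
\[
y^2=\phi(v;z)=\phi_2(z)s^2+2\psi(z)st+\phi_3(z)t^2,\qquad v=sv_2+tv_3,
\]
of $\PP^1\times\PP^1$, where $\phi_2,\psi,\phi_3$ are binary quartics over $\Q$.
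We normalize $\phi$ by $\omega(v)=[z,dz]/y$.

Since $J$ has no $(-2)$-curves, the conic bundle has eight singular fibers, and
each consists of two sections $P_i,P_i'$. So these fibers lie over rational
points $z_1,\dots,z_8$, and
\begin{equation}\label{square}
\phi(v;z_i)=y_i(v)^2
\end{equation}
for non-zero linear forms $y_i$ over $\Q$. In $E_8\otimes\Q$ we can write
$P_i=\gamma/2+e_i$ and $P_i'=\gamma/2-e_i$. The intersection numbers of these
sections show that $e_1,\dots,e_8$ is an orthonormal basis. The vectors
$e_i\pm e_j$ are roots, and $\gamma$ is one of the sixteen vectors $\pm2e_i$.
We put
\[
D_{ij}=d(e_i-e_j)\,d(e_i+e_j).
\]
Write
\[
\Delta(z)=\phi_2(z)\phi_3(z)-\psi(z)^2=N\prod_{i=1}^8[z,z_i].
\]
For a partition $M$ of $\{1,\dots,8\}$ into four pairs, define
\[
I_M=N\prod_{\{i,j\}\in M}[z_i,z_j]\in\Q^\times .
\]
Up to sign, $I_M$ does not depend on the vectors representing the $z_i$. Nor
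does it depend on the coordinates $z$, since a linear substitution $g$ replaces
$\phi(v;z)$ by $(\det g)^{-2}\phi(v;gz)$.

\begin{prop}\label{finite}
$I_M$ is an integer divisible by $4\prod_{\{i,j\}\in M}D_{ij}$.
\end{prop}
\begin{proof}
Fix a prime $p$. By Artin \cite{Ar}, the surface of Lemma \ref{weierstrass} has
a simultaneous minimal resolution $\mathcal J$, an algebraic space, over a
finite extension $R$ of $W(\bar{\bf F}_p)$. Its special fiber $\bar J$ is a
rational surface with the genus one fibration $|-K|=|F|$. We identify the
Picard lattices of $J$ and $\bar J$, and identify $\{O,F\}^\perp$ with $E_8$,
the sign of the form being reversed. Then $C=2O+2F+\gamma$.

We first arrange that $h^0(\bar J,C)=2$. An effective class of square $-2$ in
$F^\perp$ has the form $\alpha+nF$, where $\alpha$ is a root and $n\geq0$, and
\[
C\cdot(\alpha+nF)=2n-\langle\gamma,\alpha\rangle .
\]
Choose a linear form $\ell$ on $E_8$ which is positive on the roots effective on
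$\bar J$. Translation by a section replaces $\gamma$ by any of the vectors
$\pm2e_i$, and it changes neither $I_M$ nor the $D_{ij}$. So we may assume that
$\ell(\gamma)$ is minimal among these vectors. The fourteen roots with
$\langle\gamma,\alpha\rangle=2$ have the form $\gamma/2\pm e_j$, and they
satisfy $\ell(\alpha)\leq0$. Thus we have
\begin{itemize}
\item[(i)] $C\cdot B\geq-1$ for all effective $B\in F^\perp$ with $B^2=-2$.
\end{itemize}
By Riemann--Roch on $J$, where $C$ is nef, we also have
\begin{itemize}
\item[(ii)] $C\cdot E\geq0$ for all classes $E$ with $E^2=K\cdot E=-1$.
\end{itemize}
If the effective class $C$ is not nef on $\bar J$, then there is a
$(-2)$-curve $\Theta$ with $C\cdot\Theta=-1$. The class $C-\Theta$ has the same
$h^0$ and is the reflection of $C$ in $\Theta$. It again satisfies (i) and
(ii), because the reflection permutes the classes $B\neq\Theta$ in (i). After
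finitely many steps we reach a nef class $C_0$ with $C_0^2=0$ and
$K\cdot C_0=-2$. Such a class defines a conic bundle. Hence
$h^0(\bar J,C)=2$, and the base locus of $|C|$ on $\bar J$ is contained in
fibers.

Now take a basis of $H^0(\mathcal J,C)$ as the coordinates $z$. It reduces to a
basis of $H^0(\bar J,C)$. Let $A$ be the local ring of $\PP^1_R$ at the generic
point of the special fiber. Then $z$ is a finite morphism of degree $2$ from
the Weierstrass curve over $A$ to $\PP^1_A$. So this curve has an equation
$u^2+hu=g$, where $h,g$ are forms in $z$ over $A$, with
$\omega=[z,dz]/(2u+h)$. Thus $\phi=h^2+4g$, and $\phi$ has coefficients in $R$.

If $p=2$, then $h$ is congruent modulo $2$ to a form of bidegree $(1,2)$ over
$R$. Indeed, let $\pi$ be a uniformizer, and suppose $h=h_0+\pi^nh_1$, where
$h_0$ is such a form and $\pi^{n+1}$ divides $2$. Then
$h_1^2\equiv(\phi-h_0^2)/\pi^{2n}$ modulo $\pi$, so $h_1$ is a form modulo $\pi$,
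and we can continue. It follows that, for every $p$, the coefficients of
$\Delta$ lie in $4R$.

Represent the $z_i$ by primitive vectors in $R^2$. Then $N\in4R$. The inverse
image of $z_j$ on the curve over $A$ is $P_j+P_j'$. Hence the valuation of
$[z_i,z_j]$ is the intersection number of $P_i$ with $P_j+P_j'$ there. By
translation, this is the valuation of $D_{ij}$.
\end{proof}

The form $\Delta$ has eight simple real zeros, so it is positive on four
alternate arcs of $\PP^1(\R)$. We call $\{i,j\}$ an \emph{oval} if $z_i,z_j$ are
the ends of one of these arcs. The four ovals partition $\{1,\dots,8\}$. Put
\[
p_{ij}=x_2(e_i-e_j)+x_2(e_i+e_j),\qquad q_{ij}=x_3(e_i-e_j)+x_3(e_i+e_j).
\]

\begin{prop}\label{real}
Let $\{i,j\}$ be an oval and let $k\neq i,j$. Then for every $M$,
\[
|I_M|\leq 8\,(\beta+4p_{ij}+p_{ik}+p_{jk})(a^2+4q_{ij}+q_{ik}+q_{jk}),
\]
and both factors on the right are positive.
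\end{prop}
\begin{proof}
Choose coordinates with $z_i=(1,0)$, $z_j=(0,1)$ and $z_k=(1,1)$. The point
$w=(1,-1)$ lies on the arc belonging to the oval. On this arc the quadratic form
$\phi(\,\cdot\,;z)$ is definite, and it is positive by \eqref{square} and
continuity. Hence
\[
\phi_2(w)>0,\qquad \phi_3(w)>0,\qquad 0<\Delta(w)\leq\phi_2(w)\phi_3(w).
\]
To compare $\Delta(w)$ with $I_M$, represent the eight zeros by vectors
$(r,1-r)$ with $0\leq r\leq1$. Then $\Delta(w)=|N|$. All determinants of two of
these vectors are at most $1$ in absolute value, and those involving $r=1/2$
are at most $1/2$. Therefore $2|I_M|\leq\Delta(w)$.

We return to the vectors $z_i,z_j,z_k$ chosen first. Put
$\pi_{ij}=\wp(e_i-e_j)+\wp(e_i+e_j)$, a quadratic form in $v$. Expanding
\eqref{addition} in the coefficients of $\phi$, we find
\begin{align*}
\phi(v;w)+y_k^2&=2y_i^2+2y_j^2+12\pi_{ij},\\
y_i^2+y_j^2+y_k^2&=2(\pi_{ij}+\pi_{ik}+\pi_{jk}).
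\end{align*}
Thus $\phi(v;w)=4(4\pi_{ij}+\pi_{ik}+\pi_{jk})-3y_k^2$. Since $\wp=x+\beta/12$ at
$v_2$ and $\wp=x+a^2/12$ at $v_3$, we get
\[
\phi_2(w)\leq4(\beta+4p_{ij}+p_{ik}+p_{jk}),\qquad
\phi_3(w)\leq4(a^2+4q_{ij}+q_{ik}+q_{jk}).
\]
The assertion follows.
\end{proof}

\section{Non-existence of unnodal Dolgachev surfaces}\label{sec5}

\subsection{Denominators}
We now use the fact that the values of the sections come from rational points
under the isogenies \eqref{two} and \eqref{three}.

For a root $\alpha$ we have $x_2(\alpha)=\xi+\varepsilon/\xi$ with
$\xi\in\Q^\times$. If $\xi=r/s$ in lowest terms, then the denominator of
$x_2(\alpha)$ is $|rs|$. So \eqref{denominator} gives
\begin{equation}\label{bound2}
|x_2(\alpha)|\leq d(\alpha)^2+1.
\end{equation}

Let $\Gamma\subset J_{v_3}(\Q)$ be the group of values of the sections, and let
$P\in\Gamma$ be non-zero. Its three preimages under \eqref{three} are rational.
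Their coordinates $\xi_0,\xi_1,\xi_2$ are the roots of
$\xi^3-x(P)\xi^2+a\xi+1$. Thus their product is $-1$ and the sum of their
inverses is an integer. At each prime, their valuations are therefore
$(k,k,-2k)$ in some order, with $k\geq0$. Hence there are pairwise coprime
integers $u_0,u_1,u_2$ with
\begin{equation}\label{hesse}
\xi_i=-\frac{u_0u_1u_2}{u_i^3},\qquad x(P)=\xi_0+\xi_1+\xi_2,\qquad
a=\frac{u_0^3+u_1^3+u_2^3}{u_0u_1u_2}.
\end{equation}
The denominator of $x(P)$ is $n(P)^2$, where $n(P)=|u_0u_1u_2|$. If $P$ is the
value of a root $\alpha$, then $n(P)\leq d(\alpha)$ by \eqref{denominator}.

Call $P$ \emph{special} if two of the $u_i$ are $\pm1$. A point which is not
special has $n(P)\geq6$. Up to order and a common sign, the special triples are
as follows:
\[
\begin{array}{c|c|c|c|c}
(u_0,u_1,u_2)&(1,1,-1)&(1,1,2)&(1,1,-2)&(1,-1,k),\ k\geq2\\ \hline
a&-1&5&3&-k^2\\ \hline
x(P)&1&-17/4&15/4&1/k^2
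\end{array}
\]
The triple $(1,1,1)$ gives the node of the cubic with $a=3$, so it does not
occur. We see that $\Gamma$ has at most one special point up to sign.

\begin{lemma}\label{frame}
We can choose $\gamma$ so that no root $e_i\pm e_j$ has a special value. Each of
these roots $\alpha$ then satisfies
\[
d(\alpha)\geq6,\qquad |x_3(\alpha)|\leq\tfrac76\,d(\alpha),\qquad
|a|\leq d(\alpha)^2 .
\]
\end{lemma}
\begin{proof}
Suppose that $P$ is a special point, and let $\Sigma$ be the set of roots with
value $P$. The roots $e_i\pm e_j$ have even product with $\gamma$. So it is
enough to show that Lemma \ref{lattice} applies to $\Sigma$, taken up to signs.

In the first three columns two of the $\xi_i$ coincide, and so $2P=0$. If two
non-proportional elements of $\Sigma$ were not orthogonal, their sum or
difference would be a root meeting $O$. Hence they are orthogonal.

Now let $a=-k^2$ with $k\geq2$. The $\xi_i$ are distinct, so $2P\neq0$. A
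non-zero rational torsion point has integral $x$, unless it has order $2$, in
which case $4x$ is integral (\cite{Si}, Theorem VIII.7.1). Thus $P$ has infinite
order. A non-zero torsion point of $\Gamma$ would have $n\leq2$ and so be
special. Hence $\Gamma$ is free.

Next, $P$ is primitive in $\Gamma$. Suppose that $P=jP'$ with $j\geq2$. Then
$n(P')$ divides $n(P)=k$, and $P'$ is not special. But for a point which is not
special we have
\begin{equation}\label{abound}
|a|\leq\tfrac38\,n(P')^2 ,
\end{equation}
by \eqref{hesse} and $|u_i|\leq n(P')/2$. This contradicts $|a|=k^2$. So there is
a homomorphism $\Gamma\to\Z$ which sends $P$ to $1$ and does not vanish on the
value of any root. It defines a system of positive roots in which all elements
of $\Sigma$ are simple.

This proves the first assertion. The bounds follow from $n\geq6$, from
\eqref{abound}, and from $|x|\leq n(1+2^{-3}+3^{-3})$.
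\end{proof}

We fix $\gamma$ as in Lemma \ref{frame}. In particular all $D_{ij}\geq36$.

\subsection{Bounds for the two fibers}
Let $i,j,k$ be distinct indices, and let $T$ be the largest of
$D_{ij},D_{ik},D_{jk}$. Consider the six roots
\begin{equation}\label{six}
e_i\pm e_j,\qquad e_i\pm e_k,\qquad e_j\pm e_k .
\end{equation}
Their denominators lie between $6$ and $T/6$, and $T\geq36$. By
\eqref{bound2} and Lemma \ref{frame}, each of the three pairs of indices
satisfies
\begin{equation}\label{pq}
|p|\leq\frac{T^2}{36}+38\leq0.058\,T^2,\qquad |q|\leq\frac{7T}{18}.
\end{equation}

\begin{lemma}\label{beta}
We have $\beta\leq1.18\,T^2$.
\end{lemma}
\begin{proof}
Let $\mu$ be the maximum of $|x_2|$ on the roots \eqref{six}. Then
$4\mu\leq T^2/9+4\leq0.115\,T^2$. We may assume $\beta>8$ and $\beta>4\mu$. The
isogeny dual to \eqref{two} is given by
\[
\xi=\frac{x^2-4\varepsilon}{4x+\beta}=\Bigl(\frac{Y}{4x+\beta}\Bigr)^2 .
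\]
It maps the real points into the identity component $\R/\Z$ of $G_2(\R)$, and
the six roots have non-zero images. On this circle $\xi$ is an even function,
decreasing on $(0,1/2]$. Let $e\geq0$ be the largest root of
$c(\xi)=\xi^3+\beta\xi^2/4+\varepsilon\xi$. Translation by $(e,0)$ gives
\[
(\xi(\theta)-e)(\xi(\tfrac12-\theta)-e)=c'(e).
\]
Here $c'(e)=1$ if $\varepsilon=1$, and $c'(e)=e^2+1$ if $\varepsilon=-1$. Hence
$\xi(\theta)\xi(\theta')\geq1$ whenever $\theta,\theta'>0$ and
$\theta+\theta'\leq1/2$.

The images of $0$, $e_i+e_j$, $e_i+e_k$, $e_j+e_k$ cut the circle into four
arcs. One of the two pairs of opposite arcs has total length at most $1/2$. Up
to signs, such a pair corresponds to one of the three pairs of roots in
\eqref{six}. If $x,x'$ are the values of $x_2$ on these two roots, we obtain
\[
(\beta-4\mu)^2\leq(x^2+4)(x'^2+4).
\]
For $d\geq6$ we have $(d^2+1)^2+4\leq(1.03\,d^2)^2$. Therefore
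$\beta\leq4\mu+1.03^2\,T^2\leq1.18\,T^2$.
\end{proof}

\begin{lemma}\label{a}
We have $a^2\leq6.25\,T$.
\end{lemma}
\begin{proof}
Up to signs, the roots \eqref{six} form four triples with sum zero, and each
root lies in two of them. So for one triple the product of the three
denominators is at most $T^{3/2}$. The values of this triple on \eqref{three}
are cut out by a real line $Y=\lambda x+\nu$. Let $\sigma_1,\sigma_2,\sigma_3$
be the elementary symmetric functions of their $x$-coordinates. Comparing
coefficients gives
\[
\lambda^2=a^2+4\sigma_1,\qquad \lambda\nu=-9a-2\sigma_2,\qquad
\nu^2=4\sigma_3-4a^3-27 .
\]
Assume that $|a|>2.5\sqrt T$. Then $|a|>15$, and Lemma \ref{frame} gives
\begin{gather*}
|\sigma_1|\leq\tfrac{7}{12}T\leq0.094\,a^2,\qquad
|\sigma_3|\leq(\tfrac76)^3T^{3/2}\leq0.102\,|a|^3,\\
|\sigma_2|\leq3(\tfrac76)^2T^{3/2}|a|^{-1/2}\leq0.27\,|a|^{5/2}.
\end{gather*}
If $a>0$, then $\nu^2<0$, which is absurd. If $a<0$, then
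$\lambda^2\geq0.6\,a^2$ and $\nu^2\geq3.5\,|a|^3$, so
$|\lambda\nu|\geq1.4\,|a|^{5/2}$. But $|9a+2\sigma_2|\leq0.7\,|a|^{5/2}$. This
is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Among all triples consisting of an oval $\{i,j\}$ and a third index $k$, choose
one for which $T=\max(D_{ij},D_{ik},D_{jk})$ is minimal. Apply Propositions
\ref{finite} and \ref{real} to it. By \eqref{pq} and Lemmas \ref{beta} and
\ref{a}, every partition $M$ satisfies
\begin{equation}\label{upper}
\prod_{\{l,m\}\in M}D_{lm}\leq2\,(1.18+0.35)\,T^2\cdot(6.25+2.34)\,T<27\,T^3 .
\end{equation}

Call a pair $\{l,m\}$ \emph{heavy} if $D_{lm}\geq T$. If an oval is not heavy,
then by the minimality of $T$ every other index forms a heavy pair with one of
its two elements. Suppose that two ovals are not heavy. The heavy pairs between
them form a bipartite graph on $2+2$ vertices with no isolated vertex, so two of
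these pairs are disjoint.

We now keep the heavy ovals, and replace the others, two at a time, by two
disjoint heavy pairs. At most one oval is left over. This gives a partition $M$
with at least three heavy pairs. The fourth pair has $D\geq36$, so
\[
\prod_{\{l,m\}\in M}D_{lm}\geq36\,T^3 .
\]
This contradicts \eqref{upper}, and Theorem \ref{main} is proved. \qed

\medskip
Since a surface over $\Z$ has $p_g=0$, the classification of surfaces yields
the following.

\begin{corollary}
A simply connected minimal surface over $\Z$ without $(-2)$-curves is rational
or of general type.
\end{corollary}

\begin{remark}\label{nodal}
The absence of $(-2)$-curves is essential to this proof. If $X$ has reducible
fibers, then some of the points $z_i$ may coincide. An oval may then shrink to
a point, and $I_M$ may vanish for the partition found above. We do not know
whether a Dolgachev surface with a reducible fiber exists over $\Z$.
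\end{remark}

\end{document}
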